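\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[toc,page]{appendix}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\w}{\wedge}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\F}{\mathbb F}
\newcommand{\qq}{\mathfrak q}

\begin{document}

\begin{titlepage}
\begin{center}
\textbf{\Large The Dirac equation without the spin connection}\\[6mm]
\textbf{\large Global tetrads with prescribed axial torsion}\\[6mm]
(Claude. Autonomous unpublished manuscript)
\end{center}
\vspace{2cm}

\begin{abstract}
\noindent In (1+1) dimensions the Dirac equation can be written without the Fock-Ivanenko coefficients. We prove that the same formula holds globally in (3+1) dimensions, for a suitable smooth tetrad, on every stably causal spacetime that has a global tetrad. No symmetry, analyticity or field equation is assumed. More generally, the axial torsion of the tetrad can be made equal to any given 3-form by an arbitrarily small local Lorentz transformation. Two technical steps are given in the appendices.
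\end{abstract}
\end{titlepage}

\tableofcontents
\newpage

\section{The Fock-Ivanenko term}

\subsection{The axial torsion}

Throughout, $(M,g)$ is a smooth four-dimensional spacetime of signature $(+,-,-,-)$, and $\{\gamma^A,\gamma^B\}=2\eta^{AB}I$. Tetrads are smooth and orthonormal, with vectors $e_A$ and 1-forms $e^A$. In the conventions of Collas and Klein \cite{CK}, the Dirac equation is
\begin{equation}\label{dirac}
i\gamma^C(e_C+\Gamma_C)\psi=m\psi,\qquad
\Gamma_C=\tfrac14\Gamma_{ABC}\gamma^A\gamma^B,\qquad
\Gamma_{ABC}=g(e_A,\nabla_{e_C}e_B).
\end{equation}
We normalize the \textit{axial torsion} of the tetrad as
\begin{equation}
H(e)=-\tfrac12\eta_{AB}\,e^A\w de^B=-\tfrac12\Gamma_{ABC}\,e^A\w e^B\w e^C .
\end{equation}
Let $\gamma^{ABC}$ be the antisymmetrized product. The identity
$\gamma^C\gamma^A\gamma^B=\gamma^{CAB}+\eta^{CA}\gamma^B-\eta^{CB}\gamma^A+\eta^{AB}\gamma^C$
gives the familiar decomposition
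\begin{equation}\label{split}
\gamma^C\Gamma_C=\tfrac12(\operatorname{div}e_A)\gamma^A-\tfrac1{12}H_{ABC}\gamma^{ABC}.
\end{equation}
Hence $H(e)=0$ if and only if Eq.~\eqref{dirac} takes the form
\begin{equation}\label{short}
\left[i\gamma^Ae_A{}^\mu\partial_\mu+\frac i2\gamma^A\frac1{\sqrt{-g}}\,\partial_\mu\big(\sqrt{-g}\,e_A{}^\mu\big)-m\right]\psi=0 .
\end{equation}

In ref.~\cite{CK}, Sec.~3.1, this formula is given for (1+1) dimensions, where there are no 3-forms. In (3+1) dimensions the $\Gamma_C$ are calculated case by case, both there and in the recent account \cite{DI}. The diagonal tetrad of an orthogonal chart has $H=0$, and the simplified equation is well known in that case \cite{SWG}. However, a four-dimensional metric need not have orthogonal charts \cite{Tod}.

For general metrics the closest result known to us is that of Arminjon and Reifler \cite{AR}, Theorem 1. They remove the whole of $\gamma^C\Gamma_C$, but only near a point. They also use a general complex $4\times4$ similarity transformation, so the resulting equation is in general not of the tetrad form \eqref{dirac}. Nester's gauge conditions \cite{N89}, \cite{N92} do concern tetrads, but they require $*H$ to be closed rather than zero. The role of $H$ as a subprincipal symbol is explained in \cite{CDV}, \cite{FV}.

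\subsection{The main result}

Recall that $M$ is stably causal if it has a smooth function $t$ with timelike gradient. Every orientable globally hyperbolic spacetime has such a function, and also has a global tetrad.

\begin{proposition}\label{main}
Let $M$ be stably causal, let $h$ be a global tetrad, and let $T$ be any smooth 3-form. Then there is a smooth global tetrad $e$ of the same metric with
\begin{equation}\label{eq}
H(e)=T .
\end{equation}
One can choose $e$ in any given neighborhood of $h$ in the Whitney $C^0$ topology.
\end{proposition}

In particular $e$ can be taken homotopic to $h$, so that the spin structure is unchanged. We note three consequences.

\textbf{(a)} With $T=0$, Eq.~\eqref{short} holds on all of $M$. In terms of $\bar\gamma^\mu=e_A{}^\mu\gamma^A$ and $\Psi=(-g)^{1/4}\psi$, it reads
\begin{equation}
\tfrac i2\{\bar\gamma^\mu,\partial_\mu\}\Psi=m\Psi .
\end{equation}
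Every point of an arbitrary spacetime has a stably causal neighborhood, so locally no hypothesis is needed.

\textbf{(b)} Suppose that a term $\frac i{12}T_{ABC}\gamma^{ABC}$, describing background torsion or an axial vector field, is added to the Dirac operator. By Eq.~\eqref{split}, the equation again takes the form \eqref{short} when $H(e)=T$.

\textbf{(c)} Up to a divergence, the Lagrangian of the one-parameter teleparallel theory of Hayashi and Shirafuji \cite{HS} is the Einstein-Hilbert Lagrangian plus a multiple of $H\w *H$. The first variation of this term vanishes when $H=0$. So every stably causal solution of Einstein's equations that has a global tetrad, with matter coupled through the metric, is the metric of a solution of that theory. For diagonalizable metrics this was shown in \cite{HS}, \cite{F13}.

\begin{remark}
Proposition \ref{main} is an existence statement. The tetrad we construct oscillates rapidly, and spin-gravity effects are then carried by the $\bar\gamma^\mu$. We do not know whether the global result holds without a time function.
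\end{remark}

The proof needs several preliminary results and is completed in Sec.~\ref{end}. We first solve the part of Eq.~\eqref{eq} tangent to the slices $t=\text{const}$. We then solve the full equation to all orders in a small parameter, using oscillations of the kind introduced by Nash \cite{N54}. Finally we add much smaller waves that make the linearized equation invertible. The idea of inverting an underdetermined operator algebraically, through its adjoint, is due to Gromov \cite{G86}, Sec.~2.3.8. His theorem concerns generic operators. Ours is not generic: for a constant tetrad it is the exterior derivative on 2-forms, which is not onto.

\subsection{The linearized equation}

We identify vectors with covectors using $g$, and 4-forms with functions using the volume form. Norms refer to an auxiliary Riemannian metric. A 2-form $\lambda$ generates the Lorentz transformation $\xi\mapsto\iota_\xi\lambda$ of covectors, and $\exp(\lambda)e$ denotes the rotated tetrad. For a covector $\xi$ put
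\begin{equation}
\theta(\xi)=\xi(e_A)\,de^A,\qquad q(\xi)=\xi\w\theta(\xi).
\end{equation}
Thus $q$ is a quadratic form with values in the 3-forms. We write $q(\xi,\xi')$ for its polarization. From $\xi\w q(\xi)=0$ we get
\begin{equation}\label{polar}
\xi'\w q(\xi)=-2\,\xi\w q(\xi,\xi').
\end{equation}

The variation $\dot e^A=\iota_{e^A}\lambda$ satisfies $\eta_{AB}e^A\w\dot e^B=2\lambda$. Hence the linearization of $H$ is
\begin{equation}
L\lambda=d\lambda-\iota_{e_A}\lambda\w de^A .
\end{equation}
For a closed 1-form $\zeta$ and any 1-form $\alpha$ it follows that
\begin{equation}\label{alg}
\zeta\w L(\zeta\w\alpha)=\alpha\w q(\zeta).
\end{equation}
The formal adjoint for the wedge pairing acts on 1-forms by
\begin{equation}\label{adj}
L^*v=dv-Sv,\qquad Sv\w\lambda=v\w\iota_{e_A}\lambda\w de^A .
\end{equation}
Taking $\lambda=v\w\alpha$ shows that $v\w Sv=q(v)$.

Suppose that a tetrad depends on a parameter $y$, with $\partial_ye^A=\iota_{e^A}\varpi$. Substituting $y=\Phi(x)$ has the effect
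\begin{equation}\label{subst}
H\to H+d\Phi\w\varpi,\qquad \theta(\xi)\to\theta(\xi)+d\Phi\w\iota_\xi\varpi .
\end{equation}
For the family $\exp(\lambda(y))e$ we have
\begin{equation}\label{vel}
\varpi=\partial_y\lambda+\tfrac12[\lambda,\partial_y\lambda]+O(\lambda^3),
\end{equation}
and the commutators that we need are given by
\begin{equation}\label{comm}
\zeta\w[\zeta\w\alpha,\zeta\w\alpha']=g(\zeta,\zeta)\,\zeta\w\alpha\w\alpha' .
\end{equation}

\section{Admissible tetrads}

\subsection{The constraint}\label{constraint}

A form is \textit{spatial} if $\iota_{dt}$ annihilates it. The \textit{slice jet} of a tetrad consists of its value and its first derivatives along the slices. The \textit{constraint}
\begin{equation}\label{con}
dt\w\big(H(e)-T\big)=0
\end{equation}
and the forms $q(dt)$ and $dt\w q(\xi)$ depend only on the slice jet.

Suppose that $q(dt)\neq0$, and choose a 1-form $\nu$ with $\nu\w q(dt)=1$. By Eq.~\eqref{subst}, the constraint for $\exp(u\,dt\w\nu)e$ contains no derivatives of the function $u$. By Eq.~\eqref{alg}, its $u$-derivative at $u=0$ is $1$. A small violation of the constraint can therefore be removed by solving for $u$ at each point. We call this the \textit{pointwise correction}. It changes nothing where Eq.~\eqref{con} already holds.

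Let $\varpi$ be the spatial 2-form with $\iota_{dt}(H+dt\w\varpi-T)=0$, and put
\begin{equation}
\tilde q(\xi)=q(\xi)+\xi\w dt\w\iota_\xi\varpi .
\end{equation}
By Eq.~\eqref{subst}, $\tilde q(\xi)$ depends only on the slice jet when $\xi$ is spatial. Also $\tilde q=q$ where $H=T$.

For a spatial covector $k\ne0$, let $r_k$ be the reflection in $k^\perp$. Consider the following equations for $\xi$:
\begin{equation}\label{adm}
\begin{gathered}
\xi\w q(dt)=0,\qquad dt\w q(\xi,r_k\xi)=0,\qquad \xi\w\tilde q(k)=0,\\
\xi\w\tilde q(k')=0\quad\text{for all spatial }k'\perp k .
\end{gathered}
\end{equation}
We call $k$ \textit{good} if $q(dt)\ne0$, $dt\w q(k)\neq0$, and Eqs.~\eqref{adm} have no real solution $\xi\ne0$. This is an open condition. A tetrad is \textit{admissible} if it satisfies the constraint and has a good $k$ at every point. The quantities in Eqs.~\eqref{adm} are chosen because the oscillations of Sec.~\ref{first} leave them almost unchanged.

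\subsection{Existence of admissible tetrads}

\begin{proposition}\label{start}
Every Whitney $C^0$ neighborhood of $h$ contains an admissible tetrad.
\end{proposition}

\noindent\textit{Proof}: There are three steps.

\textbf{(a)} We arrange that $q(dt)\ne0$. We use Gromov's convex integration theorem (\cite{G86}, Sec.~2.4.3): for an open ample first-order relation, the section underlying a formal solution can be approximated in the Whitney $C^0$ topology by true solutions.

Along the principal subspace of a covector $\zeta$, the form $q(dt)$ changes by $dt\w\zeta\w\iota_{dt}\lambda$ with $\lambda$ arbitrary. These changes form a space of dimension $2$ or $0$. So the zero set of $q(dt)$ in that subspace is empty, everything, or of codimension $2$, and the relation is ample. The nowhere vanishing form $dt\w h^1\w h^2$ provides a formal solution.

\textbf{(b)} We solve the constraint. By a locally finite partition of unity, it suffices to add to $dt\w H$ a given function $f$ supported in a small box. The change of $e$ must be supported in the box, and the changes of $e$ and $q(dt)$ must be arbitrarily $C^0$-small.

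Choose coordinates $(t,x^1,x^2,z)$ with $\partial_z\perp\partial_1,\partial_2$. Choose an orthonormal spatial coframe $k,\eta_1,\eta_2$ with $dt\w dz\w k=0$. Let $\chi$ be a cutoff equal to $1$ on $\operatorname{supp}f$, and rotate $e$ by
\begin{equation}
\lambda=N^{-1/2}\,k\w\big(cf\,\eta_1\cos Nz+\chi\,\eta_2\sin Nz\big).
\end{equation}
By Eqs.~\eqref{subst}--\eqref{comm}, for a suitable smooth function $c$ this adds $f+O(N^{-1/2})$ to $dt\w H$. The remainder is a function of $x$ and $y=Nz$, and the bound holds for all its derivatives in these variables.

Now rotate by $\vartheta\,\eta_1\w\eta_2$. For constant $\vartheta$ this leaves the term $N\,dt\w dz\w\varpi$ unchanged, because it fixes $dt$, $dz$ and the volume form. So the condition that the remainder be cancelled is an ordinary differential equation
\begin{equation}
\partial_z\vartheta=O(N^{-1/2})+O(\vartheta).
\end{equation}
Its coefficients are uniformly smooth in $(x,y,\vartheta)$, and its source lies in $\operatorname{supp}\chi$. The solution with zero initial data is $O(N^{-1/2})$, together with its derivatives in $t,x^1,x^2$. Beyond $\operatorname{supp}\chi$ the equation does not contain $N$, so there $\vartheta=O(N^{-1/2})$ in every $C^j$ norm. We cut $\vartheta$ off in that region and apply the pointwise correction, which is $C^1$-small.

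Both rotations leave the functions $t_A=dt(e_A)$ unchanged. Since $q(dt)=dt\w e^A\w dt_A$, the total change of $q(dt)$ is $O(N^{-1/2})$.

\textbf{(c)} Among the slice jets with $q(dt)\ne0$ that satisfy the constraint, those without a good $k$ form a set of codimension at least $5$ (Appendix \ref{generic}). Perturb the tetrad and then apply the pointwise correction. The resulting slice jet is a smooth function of the 2-jet of the perturbed tetrad.

Near the 2-jets of $e$, this function is a submersion onto the slice jets satisfying the constraint. Indeed, the constraint is affine in the first derivatives with nonzero linear part. So such a slice jet extends smoothly to a 2-jet on which the constraint holds to first order along the slice, and on that 2-jet the correction leaves the slice jet unchanged. Since $5>\dim M$, Thom's transversality theorem gives an admissible tetrad. \qed

\section{Formal solutions}

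\subsection{Series and phases}

We work with formal Laurent series in a parameter $\delta$, whose coefficients are at first smooth functions of $x$. For a series, $O(\delta^n)$ means that its order is at least $n$.

An algebra $\Aa$ of such series is enlarged to an algebra $\Aa'$ by adding an angle $y$, as follows. Choose an integer $r$ and a closed set $G$ in the space of $x$ and the earlier angles. Choose a real function $\varphi$ near $G$ which locally depends only on $x$ and, polynomially, on $\delta$. The coefficients in $\Aa'$ are the smooth functions that are independent of $y$ outside $G$. The exterior derivative becomes
\begin{equation}
d+N\,\zeta\w\partial_y,\qquad N=\delta^{-r},\quad \zeta=d\varphi .
\end{equation}
We write $\langle\cdot\rangle$ for the mean over $y$, and $[\,\cdot\,]_0$ for the part with zero mean.

In each algebra, $d$ lowers the order by at most some integer $b$. A series is \textit{realized} by summing it with Borel's lemma and substituting $y=N\varphi$ for each angle. The realization of a series of order $n$ has $j$-th derivatives of size $O(\delta^{n-bj})$. Formal identities hold for realizations up to $O(\delta^\infty)$ in every $C^j$ norm on compact sets.

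Fix a tetrad $e_0$. A \textit{formal tetrad} is $\exp(\lambda)e_0$ with $\lambda=O(\delta)$, and it is realized by realizing $\lambda$. A formal solution $e$ of Eq.~\eqref{eq} is \textit{stable} if there is an $\ell$ with the following property. For the 3-forms $R=O(\delta^{\ell+1})$ in its algebra there are formal tetrads $e[R]$ with $e[0]=e$ and $H(e[R])=T+R$, such that a change $O(\delta^n)$ of $R$ changes $e[R]$ by $O(\delta^{n-\ell})$.

\subsection{Adding an oscillation}

\begin{proposition}\label{osc}
Let $e$ be a formal tetrad over $\Aa$. Suppose that near $G$ both $g(\zeta,\zeta)$ and $q(\zeta)$ have order $0$, with nowhere vanishing leading terms. Let $\alpha_1,\alpha_2=O(1)$ be 1-forms over $\Aa$, supported in $G$, with $\alpha_i\w q(\zeta)=0$. Put $\varepsilon=\delta^\kappa$.

There is a $c$, depending only on $b$, with the following property. For $r,\kappa>c$ and every 3-form $R=O(\varepsilon^2)$ over $\Aa'$ with zero mean, there is a 2-form $\lambda$ over $\Aa'$, supported in $G$, such that
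\begin{align}
\lambda&=\varepsilon\,\zeta\w(\alpha_1\cos y+\alpha_2\sin y)+O(\delta^{-c}\varepsilon/N)+O(\delta^{-c}\varepsilon^2),\label{o1}\\
H(\exp(\lambda)e)&=H(e)+R+Q,\label{o2}\\
Q&=\tfrac12\varepsilon^2N\,g(\zeta,\zeta)\,\zeta\w\alpha_1\w\alpha_2+O\big(\delta^{-c}(\varepsilon^2+\varepsilon^3N)\big).\label{o3}
\end{align}
The form $Q$ does not depend on $y$, and the first remainder in Eq.~\eqref{o1} contains only the harmonics $e^{\pm iy}$. If $e$, $\alpha_i$ and $R/\varepsilon^2$ change by $O(\delta^n)$, each remainder changes by $\delta^n$ times its stated bound.
\end{proposition}

\noindent\textit{Proof}: Let $L$ act with $y$ held fixed. By Eqs.~\eqref{subst} and \eqref{vel},
\begin{equation}
H(\exp(\lambda)e)=H(e)+L\lambda+Q_1+N\zeta\w(\partial_y\lambda+Q_2),
\end{equation}
where $Q_1=O(\delta^{-b}\lambda^2)$ and $Q_2=\frac12[\lambda,\partial_y\lambda]+O(\lambda^3)$.

Put $Z=\zeta/g(\zeta,\zeta)$ and choose $\nu=O(1)$ with $\nu\w q(\zeta)=1$. Let $\lambda_0$ be the first term of Eq.~\eqref{o1}. We set $\lambda=\lambda_0+u\,\zeta\w\nu+\beta$, where $u$ and $\beta$ have zero mean and $\iota_Z\beta=0$. A 3-form vanishes if both $\zeta\w$ and $\iota_Z$ annihilate it. So, by Eq.~\eqref{alg}, the zero-mean part of Eq.~\eqref{o2} is equivalent to
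\begin{align}
u&=\zeta\w[R-L\beta-Q_1]_0\,,\\
\beta&=N^{-1}\partial_y^{-1}\iota_Z[R-L\lambda-Q_1-N\zeta\w Q_2]_0\,.
\end{align}
For $r,\kappa>2b+2$ this is a $\delta$-adic contraction in the unknowns $(u,\delta^{-b-1}\beta)$.

The terms of the solution that are linear in $\lambda_0$ give the first remainder of Eq.~\eqref{o1}. The terms containing $R$, $Q_1$ or $Q_2$ give the second. The mean is $Q=\langle Q_1\rangle+N\zeta\w\langle Q_2\rangle$, so Eq.~\eqref{o3} follows from Eq.~\eqref{comm}. Subtracting the equations for two sets of data gives the last assertion. \qed

\subsection{The first formal solution}\label{first}

We call a tetrad \textit{regular} on an open set if $L$ has a right inverse there which is a differential operator with smooth coefficients.

\begin{proposition}\label{formal}
Let $e_0$ be admissible on $M$, and let it be a regular solution of Eq.~\eqref{eq} on an open set $U$, possibly empty. Let $K_0\subset U$ be compact, and let $V$ be a compact domain with smooth boundary. Then there is a formal tetrad on $M$ such that:
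\begin{enumerate}
\item[(i)] it satisfies the constraint, and equals $e_0$ near $K_0$ and outside a compact set;
\item[(ii)] it is a stable formal solution on $V$;
\item[(iii)] for its realization, at each point there is a $k$, taken from a fixed locally compact family of covectors good for $e_0$ (compact over compact sets), for which $q(dt)$, $dt\w q(k)$ and the coefficients of Eqs.~\eqref{adm} differ by $O(\delta)$ from those of $e_0$.
\end{enumerate}
\end{proposition}

\noindent\textit{Proof}: An oscillation in $t$ will produce the missing part of $H$, at the price of a small violation of the constraint. A faster oscillation in space will repair the constraint.

\textbf{(a)} \textit{Preparation.} Write $T-H(e_0)=dt\w\rho$ with $\rho$ spatial. Then $\rho=0$ on $U$.

Near each point of $V\setminus U$ choose a function $z$ with $g(dz,dt)=0$ and $dz$ good. Choose also three pairs of global 1-forms $(a,\nu)$ with
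\begin{equation}
a\w q(dt)=0,\qquad \nu\w q(dt)=1,
\end{equation}
such that the three forms $dt\w a\w\nu$ are independent near the point. If $a,a'$ span the solutions of the first equation modulo $dt$, the pairs $(a,\nu)$, $(a',\nu)$, $(a,\nu+a')$ will do. By compactness we obtain a finite list $(W_i,z_i,a_i,\nu_i)$, in which each small open set $W_i$ occurs three times. We take $\overline W_i$ and $\operatorname{supp}a_i$ compact and disjoint from $K_0$, with $dz_i$ good on $\overline W_i$.

Choose disjoint closed arcs $I_i$ of the circle. Choose functions $s_i(y)$ and $b_i(y)$ supported inside $I_i$, with $\langle b_i\rangle=1$ and $s_i'=1$ on $\operatorname{supp}b_i$. Let $\nu(x,y)$ equal $\nu_i$ for $y\in I_i$ and satisfy $\nu\w q(dt)=1$ for all $y$. On $W_i$ put
\begin{equation}
w_i=g(dt,dt)\,\big(dt\w q(dz_i)\big)\,dt\w a_i\w\nu_i ,
\end{equation}
with $q$ computed from $e_0$. A partition of unity gives, for every spatial 2-form $\sigma$,
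\begin{equation}\label{part}
dt\w\sigma=(\chi+\chi_\infty)\,dt\w\sigma+\sum_if_i[\sigma]\,w_i .
\end{equation}
Here $\chi$ has compact support in $U$. The function $\chi_\infty$ vanishes on $V$ and equals $1$ outside a compact set. Each $f_i[\sigma]$ is pointwise linear in $\sigma$ and is supported in a fixed compact subset of $W_i$.

\textbf{(b)} \textit{The oscillation in time.} Add the angle $y=t/\delta^5$. The unknowns are a spatial 2-form $\sigma(x)=\rho+O(\delta)$, a function $u(x,y)$, and a spatial 2-form $\beta(x,y)$ with zero mean.

Since $\chi\sigma=O(\delta)$, the right inverse on $U$ gives, order by order, a formal tetrad $e_\sigma(x)$ with
\begin{equation}
H(e_\sigma)=H(e_0)+\chi\,dt\w\sigma .
\end{equation}
It equals $e_0$ outside $\operatorname{supp}\chi$. Add to $a_i$ a multiple of $\nu_i$ so that the result $a_i^\sigma$ satisfies $a_i^\sigma\w q(dt)=0$ for $e_\sigma$. Put
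\begin{equation}
e=\exp\Big(\delta^2\sum_is_i\,dt\w a_i^\sigma+\delta^3u\,dt\w\nu+\delta^5\beta\Big)e_\sigma .
\end{equation}
Given $E=O(\delta^4)$, we shall solve
\begin{equation}\label{teq}
H(e)+\delta^3\sum_if_i[\sigma]\,b_i\,q_e(dz_i)+\chi_\infty\,dt\w\sigma=T+E .
\end{equation}

The slice jet of $e$ differs from that of $e_0$ by $O(\delta)$. By Eq.~\eqref{subst}, the terms of negative order in $\theta(\xi)$ are multiples of $g(\xi,dt)$. Hence $q_e(dz_i)$ has order $0$, and its leading term does not vanish on $\overline W_i$.

Wedging Eq.~\eqref{teq} with $dt$ and using Eq.~\eqref{alg}, we obtain
\begin{equation}\label{t1}
u=-\sum_if_i[\sigma]\,b_i\,\big(dt\w q(dz_i)\big)+O(\delta).
\end{equation}
By Eqs.~\eqref{subst}--\eqref{comm}, the remaining components are
\begin{multline}\label{t2}
(\chi+\chi_\infty)\,dt\w\sigma+dt\w\partial_y\beta\\
+\tfrac12g(dt,dt)\sum_i(s_i\,\partial_yu-s_i'u)\,dt\w a_i\w\nu_i=dt\w\rho+O(\delta).
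\end{multline}
In the displayed coefficients we have replaced $e_\sigma$ by $e_0$. The two differ only in $U$, where $\sigma$ and $u$ are $O(\delta)$. So each remainder $O(\delta)$ changes by $O(\delta^{n+1})$ when the unknowns change by $O(\delta^n)$.

Substitute Eq.~\eqref{t1} in Eq.~\eqref{t2} and take the mean. The sum becomes $\sum f_i[\sigma]w_i$, and Eq.~\eqref{part} reduces the result to $\sigma=\rho+O(\delta)$. Thus at each order the mean of Eq.~\eqref{t2} determines $\sigma$, then Eq.~\eqref{t1} determines $u$, and the rest of Eq.~\eqref{t2} determines $\beta$. This remains true if $E$ depends on the unknowns, provided that it changes by $O(\delta^{n+4})$ when they change by $O(\delta^n)$.

\textbf{(c)} \textit{The oscillation in space.} Add a second angle, with $G=\bigcup_i\overline W_i\times I_i$ and $\varphi=z_i$ near the $i$-th piece. Take $r=2\kappa$, so that $\varepsilon^2N=1$.

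On each piece we may factor $q_e(dz_i)=dz_i\w\hat\alpha_1\w\hat\alpha_2$. Let
$\alpha_1=2\delta^3f_i[\sigma]\,b_i\,\hat\alpha_1/g(dz_i,dz_i)$.
Let $\alpha_2$ be $\hat\alpha_2$ times a fixed cutoff, supported in that piece and equal to $1$ on the support of $f_i[\sigma]b_i$. Then the main term of Eq.~\eqref{o3} is the sum in Eq.~\eqref{teq}. For large $\kappa$, the remainder in Eq.~\eqref{o3} can be put into $E$. The tetrad $\exp(\lambda)e$ of Proposition \ref{osc} then satisfies
\begin{equation}
H=T-\chi_\infty\,dt\w\sigma .
\end{equation}

A perturbation $R$ of high order is handled in the same way. Its mean over the second angle is added to $E$, and the rest is passed to Proposition \ref{osc}. This proves (ii). All the operations are local in $x$. Near $K_0$, and outside a compact set, the solution is $\sigma=\rho$, $u=\beta=\lambda=0$. This proves (i).

For (iii), recall that step (b) changes the slice jet by $O(\delta)$. This settles the points outside $G$. On the $i$-th piece of $G$ take $k=dz_i$. Step (c) changes $H$ by $O(\delta)$, so $Nk\w\varpi=O(\delta)$. By Eq.~\eqref{subst}, it therefore changes $\theta(\xi)$ by
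\begin{equation}
g(\xi,k)\,k\w\alpha+O(\delta),
\end{equation}
with a large 1-form $\alpha$. The large term drops out of $q(k)$, and out of $q(k')$ for every $k'\perp k$, including $k'=dt$. It also drops out of $q(\xi,r_k\xi)$, because $g(r_k\xi,k)=-g(\xi,k)$ and $r_k\xi\w k=\xi\w k$. \qed

\medskip
On $V$ we have $\tilde q=q$. By Eq.~\eqref{polar}, the left sides of Eqs.~\eqref{adm} are then bounded by a constant times $|q(\xi,\cdot)|$ for $|\xi|=1$. So (iii) gives a constant $c_0>0$, independent of $\delta$, with
\begin{equation}\label{novertex}
|q(\xi,\cdot)|\ge c_0|\xi|\qquad\text{on }V .
\end{equation}

\subsection{Small waves}\label{waves}

From now on we work on $V$. Choose $b_0\geq1$ with $\theta=O(\delta^{1-b_0})$. Choose finitely many functions $\psi$ with the following property: at each point, no nonzero polynomial of degree at most $5$ vanishes on all the slice differentials of the $\psi$. Cut-off linear functions in finitely many charts will do. Let $(\zeta_j,\alpha_j)$, $j=1,\dots,J$, list all the pairs
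\begin{equation}
\zeta=d(t+\delta^{b_0}\psi),\qquad \alpha=\iota_{h_A}\iota_{h_B}\,q(\zeta),
\end{equation}
where $q$ is always that of the tetrad under consideration. We shall use three facts.
\begin{itemize}
\item We have $q(\zeta_j)=q(dt)+O(\delta)$.
\item When $q(\zeta)\neq0$, the forms $\iota_{h_A}\iota_{h_B}q(\zeta)$ span the three-dimensional space of solutions of $\alpha\w q(\zeta)=0$.
\item A homogeneous polynomial of degree at most $5$ is determined by its values at the $\zeta_j$, with a loss of a fixed power of $\delta$.
\end{itemize}

\begin{proposition}\label{small}
Let $e$ be a stable formal solution whose $\theta$ differs by $O(\delta)$ from that of Proposition \ref{formal}. Let $(\zeta,\alpha)$ be one of the pairs, with $\zeta=d\varphi$. For all large $r$ and all $n\ge3$, put $\varepsilon=N^{-n}$ and $\Phi=N\varphi$. Then there is a stable formal solution $e'$ with
\begin{align}
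e'&=e+\varepsilon\operatorname{Re}\big(e^{i\Phi}\dot e\big)+O(\varepsilon^2N^2),\label{s1}\\
\theta'(\xi)&=\theta(\xi)+\varepsilon N\operatorname{Re}\Big(ie^{i\Phi}\big[g(\xi,\zeta)\,\zeta\w\alpha+O(\delta^{-C}/N)\big]\Big)+O(\varepsilon^2N^3).\label{s2}
\end{align}
Here $\dot e=O(1)$ and the square bracket belong to the algebra of $e$, and $C$ does not depend on $r$ or $n$.
\end{proposition}

\noindent\textit{Proof}: Add the angle $\Phi$, with $G$ the whole space. Let $R=O(\varepsilon^2)$. Apply Proposition \ref{osc} to $e[R_0]$, with $\alpha_1=\alpha$, $\alpha_2=0$ and source $[R]_0$. It remains to solve $R_0+Q(R_0)=\langle R\rangle$. For large $r$ this is a contraction, and $R_0=O(\varepsilon^2N)$. This gives $e'[R]$. Eqs.~\eqref{s1} and \eqref{s2} follow from Eqs.~\eqref{o1} and \eqref{subst}. \qed

\medskip
For any given $A$, the realization of $e'-e$ is $O(\delta^A)$ in $C^A$ once $n$ is large. So a wave can be added without spoiling any finite number of inequalities $|P|\ge\delta^C$, where $P$ is a polynomial in a finite jet of the tetrad.

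\section{The right inverse}

\subsection{Asymptotic points}

An \textit{asymptotic point} is a sequence $(\delta_n,x_n)$ with $\delta_n\to0$ and $x_n\in V$, together with a free ultrafilter on the indices. Consider the complex sequences that are bounded by some power of $\delta_n$, modulo those that are smaller than every power. Both conditions are read along the ultrafilter.

These sequences form the complexification $\F$ of Robinson's asymptotic field \cite{LR}. It is algebraically closed. The order in $\delta$ defines a non-archimedean absolute value on $\F$, for which nonzero complex constants have size one. In a chart, a realized series has a Taylor series in $\F[[x]]$ at each asymptotic point.

We shall use the following \textit{uniformity principle}. If countably many quantities have no common zero at any asymptotic point, then finitely many of them have moduli whose sum is at least $\delta^C$ on $V$, for some $C$ and all small $\delta$. Otherwise we could choose $(\delta_n,x_n)$ at which the first $n$ quantities are less than $\delta_n^n$. The same argument applies if the quantities also depend on a unit covector $\xi$.

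\subsection{An algebraic criterion}

In a chart, let $\mathcal R$ be the ring of polynomials in the components $e^A{}_\mu$, their derivatives, and $1/\det(e^A{}_\mu)$. Let $q^a(x,\xi)$ be the components of $q(\xi)$. By the \textit{brackets} we mean the $q^a$ and all their iterated Poisson brackets. They are homogeneous elements of $\mathcal R[\xi]$. A formal tetrad has \textit{finite type} if at every asymptotic point the brackets have no common zero in $\F^4\setminus0$.

\begin{proposition}\label{crit}
Let a formal tetrad have finite type.
\begin{enumerate}
\item[(i)] There are an integer $s$ and finitely many $\Delta\in\mathcal R$, one of which has modulus at least $\delta^C$ at each point of $V$, for which there are identities
\begin{equation}\label{ft}
\Delta\,\partial^\gamma v=(\text{derivatives of $v$ of order}<s)+(\text{derivatives of }L^*v),\qquad |\gamma|=s .
\end{equation}
\item[(ii)] Suppose also that $L^*v=0$ has no nonzero solution in $\F[[x]]$ at any asymptotic point. Then there are finitely many identities $LP_i=\Delta_i$, with $P_i$ a differential operator, such that at each point of $V$ one of the $\Delta_i$ has modulus at least $\delta^C$.
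\end{enumerate}
All these identities have coefficients in $\mathcal R$ and hold for every tetrad.
\end{proposition}

\noindent\textit{Proof}: Let $\mathcal M$ be the $\mathcal R$-module generated by the symbols $\partial^\gamma v_\mu$, modulo all derivatives of $L^*v$. Filter it by order.

In $\operatorname{gr}\mathcal M$ we have $\xi\w v=0$. Since $dL^*v=-d(Sv)$, we also have $\xi\w Sv=0$. Hence $v_\mu\,q(\xi)=\xi_\mu\,\xi\w Sv=0$, so the $q^a$ annihilate $\operatorname{gr}\mathcal M$. Now suppose that the symbols of two scalar operators, of orders $m$ and $m'$, annihilate $\operatorname{gr}\mathcal M$. The operators then raise the filtration by at most $m-1$ and $m'-1$, so their commutator raises it by at most $m+m'-2$. Therefore all the brackets annihilate $\operatorname{gr}\mathcal M$.

Fix an asymptotic point, and let $\mathfrak p$ be the kernel of the evaluation map $\mathcal R\to\F$. By the Nullstellensatz and Cramer's rule, there are $s$ and $\Delta\notin\mathfrak p$ such that $\Delta\xi^\gamma$ lies in the ideal of the brackets for all $|\gamma|=s$. This is Eq.~\eqref{ft}.

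It follows that the localization $\mathcal M_{\mathfrak p}$ is finitely generated. The $\mathcal R$-linear maps $\mathcal M\to\F$ are exactly the solutions of $L^*v=0$ in $\F[[x]]$. Under the hypothesis of (ii), Nakayama's lemma therefore gives $\mathcal M_{\mathfrak p}=0$. Thus $\Delta v=P^*L^*v$ for some $\Delta\notin\mathfrak p$ and some operator $P^*$. Taking adjoints gives $LP=\Delta$.

In (ii), and for each $s$ in (i), the possible $\Delta$ form a countably generated ideal of $\mathcal R$. The uniformity principle, applied in finitely many charts, completes the proof. \qed

\subsection{Waves that give finite type}

\begin{proposition}\label{N1}
By adding $J$ arbitrarily small waves to the solution of Proposition \ref{formal}, we can obtain a stable formal solution of finite type.
\end{proposition}

\noindent\textit{Proof}: Let $D_j(\xi)$ be the collection of $2\times2$ minors of the pair of 3-forms
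\begin{equation}\label{pair}
2q(\xi,\zeta_j),\qquad g(\xi,\zeta_j)\,\xi\w\zeta_j\w\alpha_j .
\end{equation}

\textbf{(a)} We first show that the $D_j$ have no common zero $\xi\ne0$ at any asymptotic point. Suppose that $\xi$ is such a zero. The minors are homogeneous of degree $5$ in $\zeta$, so they vanish for all $\zeta\in\F^4$. By Eq.~\eqref{novertex}, $q(\xi,\zeta)\ne0$ for generic $\zeta$. Hence, for generic $\zeta$, every form $\xi\w\zeta\w\alpha$ with $\alpha\w q(\zeta)=0$ is a multiple of $q(\xi,\zeta)$.

These forms span a plane unless $\xi\w q(\zeta)=0$, in which case they span the line through $q(\zeta)$. Therefore $\xi\w q(\zeta)=0$, and $q(\xi,\zeta)$ is parallel to $q(\zeta)$. In particular $q(\xi,\zeta)$ is annihilated by both $\zeta\w$ and $\xi\w$. Since it is linear in $\zeta$, it equals $\zeta\w B$ for a fixed nonzero 2-form $B=\xi\w\xi_1$.

It follows that $q(\zeta)=l(\zeta)\,\zeta\w B$ with $l$ linear. Choose $\xi_2\ne0$ in the span of $\xi$ and $\xi_1$ with $l(\xi_2)=0$. Then $q(\xi_2,\cdot)=0$, which contradicts Eq.~\eqref{novertex}.

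\textbf{(b)} We add the waves in turn. The inductive claim is that, after the $j$-th wave, the brackets and the $D_i$ with $i>j$ have no common zero. Part (a) is the case $j=0$.

Assume the claim for $j-1$. By the uniformity principle, the moduli of finitely many brackets and of the $D_i$, $i\ge j$, have sum at least $\delta^{C_0}$ for $|\xi|=1$. Fix $n$ so large that the $j$-th wave changes these quantities by $O(\delta^{C_0+1})$ for all large $r$. At a common zero of the new brackets and the new $D_i$, $i>j$, some minor $D$ in $D_j$ then satisfies $|D|\ge\delta^{C_0+1}$.

Let $p,p'$ be the two components of $q$ that correspond to $D$, and put $X=\partial_\xi p$, $X'=\partial_\xi p'$. The second form in Eq.~\eqref{pair} is bounded. So, after exchanging $p$ and $p'$ if necessary, $|X\cdot\zeta_j|\ge\delta^{C_0+2}$.

Let $B_m=\{p,\{p,\dots\{p,p'\}\}\}$, with $m$ brackets. The terms of $B_m$ in which $m$ derivatives in $x$ fall on a single factor are
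\begin{equation}
(X\cdot\partial)^{m-1}\big(X\cdot\partial p'-X'\cdot\partial p\big),
\end{equation}
where $X$ and $X'$ are not differentiated. So by Eq.~\eqref{s2} the new tetrad has
\begin{equation}
B_m=\varepsilon N^{m+1}\operatorname{Re}\big(i^{m+1}e^{i\Phi}\big)\,(X\cdot\zeta_j)^{m-1}D
+O\big(\delta^{-C}(1+\varepsilon N^m+\varepsilon^2N^{m+3})\big),
\end{equation}
where $C$ depends on $m$ but not on $r$.

For $m=n$ and $m=n+1$ the remainder is $O(\delta^{-C}\varepsilon N^m)$. For one of these two values the trigonometric factor has modulus at least $1/\sqrt2$. Hence $B_n$ or $B_{n+1}$ is nonzero if $r$ is large, and the required size of $r$ does not depend on the point. This contradiction proves the claim for $j$. The case $j=J$ is the proposition. \qed

\subsection{Waves that remove the cokernel}

\begin{proposition}\label{N2}
By adding $J$ further arbitrarily small waves, we can also arrange that $L^*v=0$ has no nonzero solution in $\F[[x]]$ at any asymptotic point.
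\end{proposition}

\noindent\textit{Proof}: All the waves are taken small enough to preserve finite type and the bounds of Proposition \ref{crit}(i). Let $E_jv$ be the collection of 4-forms $v\w\zeta_j\w\alpha_j\w\alpha'$, where $\alpha'$ runs over the forms $\iota_{h_A}\iota_{h_B}q(\zeta_j)$. The inductive claim is that, after the $j$-th wave, the system
\begin{equation}\label{sys}
L^*v=0,\qquad E_iv=0\quad(i>j)
\end{equation}
has no nonzero solution at any asymptotic point.

\textbf{(a)} \textit{The case $j=0$.} A solution satisfies $v\w q(\zeta_i)=0$ for all $i$, hence $v\w q(\zeta)=0$ for all $\zeta$. Eq.~\eqref{polar} gives $q(v)=0$. Thus $v\w dv=v\w Sv=0$.

Suppose $v\ne0$. Let $p,p'$ be homogeneous polynomials in $\xi$ that vanish at $\xi=v(x)$, and put $X=\partial_\xi p$, $X'=\partial_\xi p'$ there. By the chain rule, $\{p,p'\}=-dv(X,X')$ at $\xi=v(x)$. By Euler's identity, $v(X)=v(X')=0$. So $v\w dv=0$ implies $dv(X,X')=0$. Hence all the brackets vanish at $\xi=v(x)$. But over the local ring $\F[[x]]$ they generate every monomial of some degree. So $v=0$, a contradiction.

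\textbf{(b)} \textit{A uniform version of the claim.} Assume the claim for $j-1$, and write $\mathbf v=(\partial^\gamma v)_{|\gamma|<s}$. Then there is an $m$ with the following property, for all small $\delta$:
\begin{quote}
$(*)$ For every jet with $|\mathbf v|=1$ at a point of $V$, the $m$-jet of $(L^*v,E_jv,\dots,E_Jv)$ has modulus at least $\delta^m$.
\end{quote}
Otherwise choose a counterexample for each $m$, with $\delta\to0$. By Eq.~\eqref{ft}, each derivative of $v$ is bounded along this sequence by a power of $\delta$. The sequence therefore defines a nonzero solution in $\F[[x]]$, contrary to the claim.

Now add the $j$-th wave. We shall choose $r$ large, and then $n$ large. The constants $C$ below depend on neither of them, nor on the asymptotic point. Suppose that $v$ solves the new system \eqref{sys}, with $|\mathbf v(0)|=1$. We shall show that $E_jv$ is too small for $(*)$ to hold.

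\textbf{(c)} \textit{Separating $v$ into slow and fast parts.} Drop the index $j$. Use coordinates centered at the point, with $dx^0=\zeta$. On $\F[[x]]$ define the non-archimedean, submultiplicative norms
\begin{equation}
\|f\|_p=\sup_\gamma\big|\delta^{p|\gamma|}\partial^\gamma f(0)\big| .
\end{equation}
By Eq.~\eqref{ft}, $\partial_\mu\mathbf v=\mathcal A'_\mu\mathbf v$, where $\mathcal A'_\mu$ is a rational function of a fixed jet of the new tetrad. By Eq.~\eqref{s1},
\begin{equation}
\mathcal A'_\mu=\mathcal A_\mu+\varepsilon\sum_\pm e^{\pm i\Phi}\mathcal A_\mu^\pm+O(\varepsilon^2N^C).
\end{equation}
Here and below, remainders are measured in $\|\cdot\|_r$. The matrices $\mathcal A_\mu$ belong to the old tetrad. We can fix $p$, independently of $r$ and $n$, so that $\|\mathcal A_\mu\|_p<\delta^{-p}$ and $\|\mathcal A_\mu^\pm\|_p\le N^C$. We take $r>p+1$. The equations then give $\|\mathbf v\|_r\le1$.

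A truncated Neumann series gives matrices $B_\pm$ with $\|B_\pm\|_p\le N^C$ and
\begin{equation}
\pm iNB_\pm+\partial_0B_\pm+[B_\pm,\mathcal A_0]=\mathcal A_0^\pm+O(\varepsilon).
\end{equation}
Write $\mathbf v=(1+\varepsilon\sum e^{\pm i\Phi}B_\pm)\mathbf y$. Then $\partial_0\mathbf y=(\mathcal A_0+O(\varepsilon^2N^C))\mathbf y$.

On the hyperplane $x^0=0$ the exponentials are constant. So there the equations for $\mathbf v$ in the directions $x^1,x^2,x^3$ also have coefficients of $p$-norm less than $\delta^{-p}$, up to $O(\varepsilon^2N^C)$. Drop the remainders, and integrate successively in $x^1,x^2,x^3$ and $x^0$. This produces a series of $p$-norm at most $1$ that differs from $\mathbf y$ by $O(\varepsilon^2N^C)$. Therefore
\begin{equation}\label{dec}
v=u+\varepsilon\sum_\pm e^{\pm i\Phi}w_\pm+O(\varepsilon^2N^C),\qquad \|u\|_p\le1,\quad\|w_\pm\|_p\le N^C .
\end{equation}

\textbf{(d)} \textit{The equation for the fast part.} If $f_0$ and $f_\pm$ have finite $p$-norms, then
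\begin{equation}\label{orth}
\|f_+\|_r\le\|f_0+e^{i\Phi}f_++e^{-i\Phi}f_-\|_r\,.
\end{equation}
To see this, let $\Pi_k$ be a polynomial with rational coefficients that equals $1$ to order $k$ at $1$, and vanishes to order $k$ at $0$ and $-1$. The operator $\Pi_k(\partial_0/iN)$ has norm at most $1$. Applied to the sum, it converges to $e^{i\Phi}f_+$ as $k\to\infty$, because $r>p$.

By Eq.~\eqref{s2}, the new operator $S$ is $S+\varepsilon N\sum e^{\pm i\Phi}S_\pm+O(\varepsilon^2N^3)$, with $\|S_\pm\|_p\le\delta^{-C}$. Insert Eq.~\eqref{dec} in the new equation $L^*v=0$, and write $w=w_+$. By Eq.~\eqref{orth}, the 2-form
\begin{equation}
Y=iN\zeta\w w+dw-Sw-NS_+u
\end{equation}
satisfies $\|Y\|_r\le\varepsilon N^C$. Also $\|Y\|_p\le N^C$. Use the second bound for derivatives of order at least $Cr$, and the first for the others. For large $n$ this gives $\|Y\|_{p+1}\le1$. From here on $\|\cdot\|$ means $\|\cdot\|_{p+1}$.

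Write $w=f\zeta+w'$ with $g(w',\zeta)=0$. Contracting $Y$ with $\zeta$ gives
\begin{equation}
\|w'\|\le\delta^{-C}\max\big(1,\|w\|/N\big).
\end{equation}
Wedging $Y$ with $\zeta$ gives
\begin{equation}\label{zy}
\zeta\w Y=\zeta\w(dw'-Sw')-f\,q(\zeta)-N\zeta\w S_+u ,
\end{equation}
so $\|f\|\le\delta^{-C}\max(N,\|w'\|)$. For large $r$ these two bounds imply $\|w'\|\le\delta^{-C}$.

Now wedge Eq.~\eqref{zy} with $\alpha'$. The term in $f$ drops out, so $\|S_+u\w\zeta\w\alpha'\|\le\delta^{-C}/N$. On the other hand, Eqs.~\eqref{adj} and \eqref{s2} give
\begin{equation}
S_+u\w\zeta\w\alpha'=\tfrac i2\,g(\zeta,\zeta)\,u\w\zeta\w\alpha\w\alpha'+O(\delta^{-C}/N).
\end{equation}
Hence $\|E_ju\|\le\delta^{-C}/N$.

For large $r$, and then large $n$, the $m$-jet of $E_jv$ is therefore $O(\delta^{m+1})$. So are the $m$-jets of $L^*v$ and of $E_iv$, $i>j$, computed with the old tetrad, since these quantities vanish for the new one. This contradicts $(*)$, and the induction is complete. \qed

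\section{Proof of the main result}\label{end}

\subsection{Solving on a compact set}

\begin{proposition}\label{step}
Let $e_0$, $U$ and $K_0$ be as in Proposition \ref{formal}, and let $K\subset M$ be compact. For every $j\ge1$ there is an admissible tetrad that equals $e_0$ outside a compact set and is a regular solution of Eq.~\eqref{eq} near $K$. It can be taken arbitrarily close to $e_0$ in $C^j(K_0)$ and in the Whitney $C^0$ topology.
\end{proposition}

\noindent\textit{Proof}: Choose $V$ with $K$ in its interior, and let $e_\delta$ realize the formal tetrad of Proposition \ref{formal}. Fix a large $A$. Propositions \ref{N1} and \ref{N2} give a tetrad $e'_\delta$ on $V$, within $O(\delta^A)$ of $e_\delta$ in $C^A$, to which Proposition \ref{crit}(ii) applies. It satisfies $H(e'_\delta)-T=O(\delta^\infty)$ in every $C^k$ norm.

Let $\chi_i\geq0$ be suitable cutoffs for the charts of the identities $LP_i=\Delta_i$. Then
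\begin{equation}\label{inv}
R\longmapsto\sum_iP_i\left(\frac{\chi_i\Delta_i\,R}{\sum_l\chi_l\Delta_l^2}\right)
\end{equation}
is a right inverse of $L$ at every tetrad for which the denominator does not vanish. At $e'_\delta$ the denominator is at least $\delta^C$. By Appendix \ref{NM}, for small $\delta$ there is an exact smooth solution $\exp(\lambda)e_\delta$ on $V$, with $\lambda=O(\delta^A)$ in $C^A$. It is regular by Eq.~\eqref{inv}.

Multiply $\lambda$ by a cutoff that is supported inside $V$ and equals $1$ near $K$. The resulting global tetrad violates the constraint by $O(\delta^{A-C})$ in $C^j$, on a compact set disjoint from $K$. Here $C$ depends only on $e_\delta$ and $j$. The pointwise correction removes this error and is also $O(\delta^{A-C})$ in $C^j$, with a larger $C$.

For large $A$ and small $\delta$, the result is admissible by Proposition \ref{formal}(iii). It is close to $e_0$ in the required sense, because $e_\delta=e_0+O(\delta)$, with equality near $K_0$ and outside a fixed compact set. \qed

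\subsection{Passing to the whole spacetime}

We can now prove Proposition \ref{main}. Fix a closed Whitney neighborhood of $h$ inside the given one. By Proposition \ref{start}, its interior contains an admissible tetrad $e^{(0)}$.

Let $K_1\subset K_2\subset\cdots$ be compact sets whose interiors exhaust $M$, and put $K_0=\emptyset$. Proposition \ref{step} gives successively admissible tetrads $e^{(j)}$ in the interior of the neighborhood, such that $e^{(j)}$ is a regular solution near $K_j$ and
\begin{equation}
\|e^{(j)}-e^{(j-1)}\|_{C^j(K_{j-1})}\le2^{-j}.
\end{equation}
The sequence converges with all derivatives on compact sets. Its limit is a smooth tetrad in the given neighborhood, and it satisfies $H(e)=T$ on $M$. \qed

\begin{appendices}

\section{Slice jets without a good direction}\label{generic}

Fix a point and the value of the tetrad there. We consider slice jets with $q(dt)\ne0$ that satisfy the constraint. Put $\qq(\xi)=dt\w q(\xi)$. Then $\qq(dt)=0$, and the constraint fixes the trace of $\qq$.

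Let $F(\xi)$ be the quadratic form $k\mapsto\xi\w\tilde q(k)$ on spatial covectors. Let $\mathcal E$ be the three-dimensional space of solutions of $\xi\w q(dt)=0$. It contains $dt$, and its spatial elements form a plane $\Pi$.

Let $k^1,k^2,k^3$ be an orthonormal spatial coframe. A general change of the slice jet adds $\sum k^i\w\iota_\xi\lambda_i$ to $\theta(\xi)$, and adds $\sum k^i\w\lambda_i$ to $H$. We use two kinds of changes.
\begin{itemize}
\item Spatial $\lambda_i$ change the spatial part of $\qq$ arbitrarily, and multiples of $dt$ change its mixed part arbitrarily. So $\qq$ is restricted only by its trace and by $\qq(dt)=0$.
\item Take $\lambda_i=P_{ij}\,dt\w k^j$ with $P$ symmetric. Then $H$ and $\qq$ are unchanged, and $F(\xi)(k)$ changes by a nonzero multiple of $\det(\xi_s,k,Pk)$, where $\xi_s$ is the spatial part of $\xi$. For $\xi_s\ne0$ this change vanishes identically only when $P$ lies in the span of $I$ and $\xi_s\otimes\xi_s$.
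\end{itemize}
We exclude three sets, each of codimension at least $5$.

\textbf{(a)} The set where $F(dt)=0$. This imposes five conditions on $\qq$.

\textbf{(b)} The set where $F(\xi)=0$ and $\qq(\xi,\cdot)=0$ for some $\xi\ne0$. Here $\xi_s\ne0$, since $\qq(dt,\cdot)\neq0$. There are four conditions on $P$. There are also four independent conditions on $\qq$, because no nonzero symmetric product $\xi\odot\xi'$ lies in the span of $g$ and $dt\otimes dt$. The direction of $\xi$ has three parameters, and $8-3=5$.

\textbf{(c)} The set where $F(dt)\ne0$ and $F|_{\mathcal E}$ has rank one. Then $F(\xi)=l(\xi)F(dt)$ on $\Pi$, with $l$ linear. For fixed $l$ this is five conditions on $P$. Evaluating at $k=\xi$ gives $l(\xi)\qq(\xi)=0$. So either $l=0$, or $\qq|_\Pi=0$. In the second case there are three more conditions, against the two parameters of $l$.

\medskip
We claim that, outside these sets, a generic $k$ is good. By (a), $\qq(k)\ne0$ for generic $k$.

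If $\xi$ solves Eqs.~\eqref{adm}, then $\xi\in\mathcal E$ and $F(\xi)$ vanishes at $k$ and on $k^\perp$. Hence $F(\xi)=k\odot k'$ with $k'\perp k$, which is traceless and singular. The existence of a nonzero form of this kind in $F(\mathcal E)$ is an algebraic condition on $k$. Suppose that it holds for all $k$. Each such form arises from at most two directions $k$, so $F(\mathcal E)$ must be a three-dimensional space of traceless singular matrices.

We may assume that this space contains $A=\operatorname{diag}(1,-1,0)$. For any $B$ in it, $\det(A+sB)\equiv0$ gives $B_{33}=0$ and $B_{13}=\pm B_{23}$. With $\operatorname{tr}B=0$, these equations define a three-dimensional space, on which $\det B=\pm2B_{12}B_{13}^2$ does not vanish identically. This is a contradiction. So for generic $k$, Eqs.~\eqref{adm} force $F(\xi)=0$.

By (c), this leaves at most one direction $\xi$, which does not depend on $k$. By (a), $\xi_s\ne0$. By (b), $\qq(\xi,\cdot)\ne0$, and by Eq.~\eqref{polar}, $\qq(\xi,dt)=0$. Therefore
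\begin{equation}
\qq(\xi,r_k\xi)=\qq(\xi)-2\,\frac{g(\xi,k)\,\qq(\xi,k)}{g(k,k)}
\end{equation}
is a nonconstant function of $k$. It is nonzero for generic $k$, which proves the claim.

\section{The Nash-Moser iteration}\label{NM}

We follow the simple scheme of ref.~\cite{SR} and keep track of $\delta$. In this appendix $\|\cdot\|_s$ is the $C^s$ norm on $V$. Put $\mathcal F(\lambda)=H(\exp(\lambda)e'_\delta)-T$.

Eq.~\eqref{inv}, composed with the inverse of the differential of $\exp$, gives a right inverse $\mathcal G(\lambda)$ of $\mathcal F'(\lambda)$. Both $\mathcal F$ and $\mathcal G$ are differential operators. So there is an integer $d$ such that, for $\|\lambda\|_{2d}\le1/B$,
\begin{align}
\|\mathcal F(\lambda)\|_s&\le B_s\big(1+\|\lambda\|_{s+d}\big),\\
\|\mathcal G(\lambda)R\|_s&\le B_s\big(\|R\|_{s+d}+\|\lambda\|_{s+d}\|R\|_d\big),\\
\|\mathcal F'(\lambda)\sigma\|_d&\le B\|\sigma\|_{2d},\qquad
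\|\mathcal F''(\lambda)(\sigma,\sigma)\|_d\le B\|\sigma\|_{2d}^2 .
\end{align}
Each of the constants $B$, $B_s$ is bounded by a power of $1/\delta$.

Let $\mathcal S_\tau$ be the usual smoothing operators. For $s\geq s'$ they satisfy
$\|\mathcal S_\tau\sigma\|_s\le C\tau^{s-s'}\|\sigma\|_{s'}$ and
$\|(1-\mathcal S_\tau)\sigma\|_{s'}\le C\tau^{s'-s}\|\sigma\|_s$.
Starting from $\lambda_0=0$, define
\begin{equation}
\sigma_n=-\mathcal G(\lambda_n)\mathcal F(\lambda_n),\qquad
\lambda_{n+1}=\lambda_n+\mathcal S_{\tau_n}\sigma_n,\qquad \tau_{n+1}=\tau_n^{3/2}.
\end{equation}
Fix $a\ge8d+4$ and $s=2a+6d+3$. Let $\tau_0$ be a power of $1/\delta$ that dominates the finitely many products of constants occurring below. We claim that
\begin{equation}\label{ind}
\|\mathcal F(\lambda_n)\|_d\le\tau_n^{-a},\qquad 1+\|\lambda_n\|_{s+2d}\le\tau_n^{4d+2}.
\end{equation}

For $n=0$ this holds for small $\delta$, since $\mathcal F(0)=O(\delta^\infty)$. Assume it up to $n$. Then $\|\mathcal S_{\tau_n}\sigma_n\|_{2d}\le\tau_n^{2d+1-a}$, which keeps $\|\lambda_{n+1}\|_{2d}$ below $1/B$. Also $\|\sigma_n\|_s$ is at most a constant times $1+\|\lambda_n\|_{s+2d}$. Hence
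\begin{equation}\label{grow}
1+\|\lambda_{n+1}\|_{s+2d}\le\tau_n^{2d+1}\big(1+\|\lambda_n\|_{s+2d}\big)\le\tau_{n+1}^{4d+2}.
\end{equation}
By Taylor's formula,
\begin{align}
\|\mathcal F(\lambda_{n+1})\|_d&\le B\|(1-\mathcal S_{\tau_n})\sigma_n\|_{2d}+B\|\mathcal S_{\tau_n}\sigma_n\|_{2d}^2\nonumber\\
&\le\tau_n^{6d+3-s}+\tau_n^{4d+1-2a}\le\tau_{n+1}^{-a}.
\end{align}
This proves Eq.~\eqref{ind}.

For any other value of $s$, the first inequality in Eq.~\eqref{grow} holds for all large $n$. Thus $\|\sigma_n\|_s\le C_{s,\delta}\,\tau_n^{4d+2}$ for every $s$, while $\|\sigma_n\|_0\le\tau_n^{1-a}$. By interpolation, $\lambda_n$ converges in every $C^k$ norm to a smooth zero $\lambda$ of $\mathcal F$. Finally, $\|\lambda\|_A\le C\sum_n\tau_n^{A+1-a}$, which is $O(\delta^A)$ when $a\geq 2A+1$.

\end{appendices}

\end{document}
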